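# A short proof of the sharp L¹–L² bounds for log-quasimodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sogge showed that the largest ratio $\|u\|_2/\|u\|_1$ among log-quasimodes detects the sign of the curvature of a compact space form. We give a short proof of their whole theorem, including the upper bounds in variable curvature. We use no $L^2\to L^q$ spectral projection theorem and no bilinear restriction theorem. They are replaced by one stationary phase estimate for a sum of four distance functions, which is convex. In negative curvature the proof also improves the logarithmic gain to a power of the frequency.

## 1. The theorem

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $P=\sqrt{-\Delta_g}$. Let $V(\lambda,\delta)$ be the span of the eigenfunctions of $P$ with eigenvalue in $[\lambda,\lambda+\delta]$. Put
$$
m=\frac{n-1}{2},\qquad
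\mathcal R(\lambda,\delta)=\sup\{\|u\|_2:\ u\in V(\lambda,\delta),\ \|u\|_1=1\},
$$
with $\sup\emptyset=0$.

**Theorem.** *Let $\lambda\ge2$ and $(\log\lambda)^{-1}\le\delta\le1$. With constants $C,c>0$ depending only on $(M,g)$:*

- **(a)** *$\mathcal R^2\le C\lambda^m$ for every $M$.*
- **(b)** *$\mathcal R^2\le C(\lambda\delta)^m$ if all sectional curvatures are nonpositive.*
- **(c)** *$\mathcal R^2\le C\lambda^m e^{-c/\delta}$ if all sectional curvatures are negative.*

*If $M$ has constant curvature $K$ and $\delta=\delta(\lambda)$ is any function in this range, then along a sequence $\lambda\to\infty$:*

- **(d)** *$\mathcal R^2\ge c\lambda^m$ if $K>0$.*
- **(e)** *$\mathcal R^2\ge c(\lambda\delta)^m$ if $K=0$.*

As in [HS2], write $f=\Theta(h)$ if $f=O(h)$ and $f\ne o(h)$. When $\delta(\lambda)\to0$, the three growth rates below are mutually exclusive. So on a compact space form the theorem gives
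$$
\begin{aligned}
\mathcal R=O\big(\lambda^{\frac{n-1}4}\delta^N\big)\ \text{for all }N&\iff K<0,\\
\mathcal R=\Theta\big((\lambda\delta)^{\frac{n-1}4}\big)&\iff K=0,\\
\mathcal R=\Theta\big(\lambda^{\frac{n-1}4}\big)&\iff K>0.
\end{aligned}
$$
Together with (a)–(c), this contains the main theorem of Huang and Sogge [HS2, (1.10)–(1.11)]. Their monotonicity assumptions on $\delta$ are not needed. We do not discuss their separate results on geodesic tubes.

### Previous proofs

Part (a) is due to Sogge and Zelditch [SZ1]. Huang and Sogge proved (b), and (c) with $C_N\delta^N$ in place of $e^{-c/\delta}$. They deduced both by Hölder's inequality from the sharp $L^q$ bounds in their long paper [HS1]. Those bounds rest on Lee's bilinear oscillatory integral theorem [L], decoupling-type estimates, and a vector-valued $TT^*$ and interpolation argument. Zhang's recent extension of the $L^q$ bounds to wider classes of manifolds [Z] also uses Lee's theorem.

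Parts (d) and (e) are proved in [HS2] by summing a model quasimode over a finite covering group. Cancellation is excluded pointwise, by a case analysis of how the group moves a closed geodesic.

### What is new

*Upper bounds.* A real quasimode is reproduced by a kernel with the single phase $e^{i\lambda\,\mathrm{dist}(x,y)}$. The interaction of two of its frequency components is therefore governed by the phase $\sum_{i=1}^4\mathrm{dist}(x,y_i)$, with all signs positive. This phase is strictly convex when the two directions are transverse, so stationary phase applies in all $n$ variables (Lemma 3). Nothing from [HS1] or [L] is then needed.

*Lower bounds.* We compute the $L^2$ norm of the sum over the group directly. No analysis of closed geodesics or their stabilizers is needed.

*A stronger conclusion.* At $\delta=1/\log\lambda$, part (c) gives $\|u\|_1\ge c\lambda^{-\frac{n-1}4+c}\|u\|_2$ in negative curvature, in particular for eigenfunctions. I have not found this power saving in the literature.

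Several ideas are borrowed. The pointwise splitting in §5 is the broad–narrow device of Bourgain and Guth [BG]. Lemma 2 follows the use of the leading Hadamard coefficient in [SZ2] and of narrow cones in [BS, HS1]. The model quasimodes are, as in [HS2], highest weight spherical harmonics and a variant of the toral example of [GM].

The results we quote are classical: the Hadamard parametrix with Bérard's exponential bounds, the standard comparison theorems, and the structure of compact space forms.

## 2. The lower bounds

In both cases $M=X/G$, where $X$ is a sphere or a flat torus and $G$ is a finite group of isometries. We use probability measures in this section. If $f$ is a function on $X$ with spectrum in an interval, then
$$
\Sigma f=\sum_{\gamma\in G}f\circ\gamma
$$
is a function on $M$ with spectrum in the same interval, and $\|\Sigma f\|_1\le|G|\,\|f\|_1$. So it suffices to find examples $f$ on $X$ for which $\|\Sigma f\|_2\ge\|f\|_2$.

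**Proof of (d).** Rescale so that $X=S^n$ and $G\subset O(n+1)$. Let $v=(1,i,0,\dots,0)$. The spherical harmonic $f_k(x)=(v\cdot x)^k$ has frequency $\sqrt{k(k+n-1)}$ and modulus $(x_1^2+x_2^2)^{k/2}$. Hence $\|f_k\|_1\asymp\|f_k\|_2^2\asymp k^{-m}$, and $\|f_k\|_2^2/\|f_k\|_1^2\asymp k^m$.

Let $Y$ be a standard Gaussian vector in $\mathbb R^{n+1}$. For $p,q\in\mathbb C^{n+1}$ with $p\cdot p=q\cdot q=0$, we have $\mathbb E\,e^{(sp+tq)\cdot Y}=e^{st\,p\cdot q}$. Comparing coefficients gives $\mathbb E[(p\cdot Y)^k(q\cdot Y)^k]=k!\,(p\cdot q)^k$. By homogeneity,
$$
\langle f_k\circ\gamma,f_k\rangle=z_\gamma^k\,\|f_k\|_2^2,\qquad z_\gamma=\tfrac12(\gamma^Tv)\cdot\bar v .
$$
Therefore
$$
\|\Sigma f_k\|_2^2=|G|\,\|f_k\|_2^2\sum_{\gamma\in G}\operatorname{Re}z_\gamma^k .
$$
Apply Dirichlet's simultaneous approximation theorem to the arguments of the nonzero $z_\gamma$. It gives infinitely many $k$ for which every term of this sum is nonnegative. The identity contributes $1$. ∎

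**Proof of (e).** By Bieberbach's theorem [W, Ch. 3], we may take $X=\mathbb R^n/\Lambda$, with the elements of $G$ having pairwise distinct linear parts $A_\gamma$. Choose a nonzero $v\in\Lambda$ such that the vectors $A_\gamma^Tv$ are distinct. This excludes only finitely many proper subspaces.

Put $e=v/|v|$ and $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$. Since $v\in\Lambda$, the lattice $\Lambda^*\cap e^\perp$ has rank $n-1$. Let $\zeta_1,\dots,\zeta_{n-1}$ be a basis of it.

Let $\xi_0\in\Lambda^*$ tend to infinity at bounded distance from the ray $\mathbb R_+e$. Put $\lambda=\xi_0\cdot e$ and $N=\lfloor c_0\sqrt{\lambda\delta(\lambda)}\rfloor$, so that $N\to\infty$. Using the Fejér kernel $F_N(t)=\sum_{|j|<N}(1-|j|/N)e^{ijt}\ge0$, define
$$
f(x)=e^{i\xi_0\cdot x}\prod_{j=1}^{n-1}F_N(\zeta_j\cdot x)=\sum_\xi c_\xi e^{i\xi\cdot x}.
$$
Then $\|f\|_1=1$ and $\|f\|_2^2\asymp N^{n-1}\asymp(\lambda\delta)^m$. Each frequency of $f$ has the form $\xi=\lambda e+\xi'$ with $\xi'\perp e$ and $|\xi'|\le CN$. Thus $\lambda\le|\xi|\le\lambda+\delta$ if $c_0$ is small.

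Also $\xi/\lambda\to e$ uniformly. So for large $\lambda$ and each such $\xi$, the vectors $A_\gamma^T\xi$ are distinct, and $\|\Sigma e^{i\xi\cdot x}\|_2^2=|G|$. Averaging over translates and using Parseval's identity in $y$, we get
$$
\int_X\big\|\Sigma[f(\cdot+y)]\big\|_2^2\,dy=\sum_\xi|c_\xi|^2\,\|\Sigma e^{i\xi\cdot x}\|_2^2=|G|\,\|f\|_2^2 .
$$
Some translate of $f$ is therefore the required example. ∎

## 3. Standard facts about wave kernels

For the upper bounds we may assume that $\lambda$ is large, since bounded $\lambda$ involve only a finite-dimensional space. By taking real and imaginary parts, we may also assume from now on that
$$
u\in V(\lambda,\delta)\ \text{is real},\qquad \|u\|_1=1 .
$$

For $\psi\in C_c^\infty((0,\infty))$, put $\Psi(\tau)=\int\psi(t)e^{it\tau}dt$ and
$$
S_\psi=2\int\psi(t)e^{i\lambda t}\cos(tP)\,dt=\Psi(\lambda-P)+\Psi(\lambda+P).
$$
If $\psi$ is a translate of a fixed nonnegative bump of integral $1$ and is supported in $(0,t_0]$, the spectral theorem gives
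$$
\|S_\psi u-u\|_2\le(t_0\delta+C/\lambda)\|u\|_2 .\tag{1}
$$

### The parametrix

Suppose that the sectional curvatures lie in $[-\kappa^2,0]$, with $\kappa\ge1$. Let $\pi:\tilde M\to M$ be the universal cover and $r=r(x,z)$ its distance function. Let $J=J(x,z)$ be the volume density in geodesic polar coordinates, so that $dz=J\,dr\,d\omega$. Let $H_p(\tau)=\tau_+^p/\Gamma(p+1)$, continued analytically in $p$.

For $t>0$, the kernel of $\cos tP$ at $(\pi x,y)$ is the sum over $z\in\pi^{-1}(y)$ of
$$
\sum_{j=0}^{N_0}\alpha_j(x,z)\,t\,H_{j-m-1}(t^2-r^2)+E(t,x,z).\tag{2}
$$
Here $N_0$ depends only on $n$, and:

- $\alpha_0=c_n r^mJ^{-1/2}$;
- the $x$-derivatives of $\alpha_j$ and of $r^2$ of each fixed order are $O(e^{Cr})$;
- $E=0$ for $r>t$, and $|E|+|\partial_tE|\le Ce^{Ct}$.

This is the Hadamard parametrix with Bérard's bounds; see [B], [S, §§2.4, 3.6] and [K, §3 and Appendix B]. On an arbitrary $M$, formula (2) holds on $M$ itself for $t<\frac12\operatorname{inj}M$.

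### Notation for harmless losses

Put $B=\lambda^\varepsilon$, where $\varepsilon\in(0,1/6)$ will be chosen at the end. Write $O^*(Y)$ for a quantity bounded by $C_\varepsilon B^AY$, where **the exponent $A$ does not depend on $\varepsilon$**. Call a smooth function *tame* if it and each of its derivatives are $O^*(1)$, uniformly in all parameters.

### The kernel of $S_\psi$

Let $\psi$ be tame and supported in $[B^{-3},\log B]$. We claim that
$$
S_\psi(\pi x,y)=\lambda^m\sum_{z\in\pi^{-1}(y)}a(x,z)e^{i\lambda r(x,z)}+O^*(\lambda^{-1}),\tag{3}
$$
where $a(\cdot,z)$ is tame, is supported where $r\in\operatorname{supp}\psi$, and equals $c_n'\psi(r)J^{-1/2}+O^*(\lambda^{-1})$.

Only the $O^*(1)$ lifts with $r\le\log B$ contribute. One integration by parts in $t$ shows that $E$ contributes $O^*(\lambda^{-1})$. For the $j$th term of (2), put $p=j-m-1$ and
$$
F(\tau)=\psi(r+\tau)(r+\tau)(2r+\tau)^p .
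$$
Every Schwartz seminorm of $F$ is $O^*(1)$. The term contributes $2\alpha_je^{i\lambda r}$ times
$$
\begin{aligned}
\int H_p(\tau)e^{i\lambda\tau}F(\tau)\,d\tau
&=c_p\int(\lambda+\sigma+i0)^{m-j}\hat F(\sigma)\,d\sigma\\
&=\sum_{l<n}c_{p,l}F^{(l)}(0)\lambda^{m-j-l}+O^*(\lambda^{-1}).
\end{aligned}
$$
The last step uses Taylor's formula for $|\sigma|\le\lambda/2$ and the rapid decay of $\hat F$ elsewhere. Each $F^{(l)}(0)$ is a tame function of $r$ supported in $\operatorname{supp}\psi$. The term $j=l=0$ gives the stated leading part of $a$. This proves (3).

**Proof of (a).** On any $M$, fix a bump $\psi$ as in (1) with $t_0<\frac12\min(1,\operatorname{inj}M)$. The computation above, now with no parameter $B$, gives $|S_\psi(x,y)|\le C\lambda^m$. By (1),
$$
\tfrac13\|u\|_2^2\le|\langle S_\psi u,u\rangle|\le C\lambda^m .\qquad∎
$$

### Frequency cutoffs

From now on the curvature is nonpositive. Fix a finite partition of unity $1=\sum\chi$ subordinate to small coordinate balls, and lift each ball to $\tilde M$. We work with one $\chi$ at a time, in its coordinates, and put $\Omega=\operatorname{supp}\chi\subset\mathbb R^n$.

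Fix an even, nonnegative $\beta\in C_c^\infty((-1,1)^n)$ whose integer translates sum to $1$. With $D=-i\partial_x$, define
$$
Q_kf=\beta(BD/\lambda-k)(\chi f),\qquad k\in\mathbb Z^n .
$$
Plancherel's theorem, the Cauchy–Schwarz inequality, and the reality of $u$ give
$$
\sum_k\|Q_kf\|_2^2\le C\|f\|_2^2,\qquad
\|Q_kf\|_\infty\le C\lambda^{n/2}\|f\|_2,\qquad
\overline{Q_ku}=Q_{-k}u.\tag{4}
$$

**Lemma 1.** *For $\psi$ as in (3) and $x\in\Omega$, the kernel of $Q_kS_\psi$ is*
$$
\lambda^m\sum_{z\in\pi^{-1}(y)}a_k(x,z)e^{i\lambda r(x,z)}+O^*(\lambda^{-1}).
$$
*Here $a_k(\cdot,z)$ is tame on $\mathbb R^n$, satisfies $|a_k|\le C|\psi(r)|J^{-1/2}+O^*(\lambda^{-1})$, and is supported where*
$$
x\in\Omega,\qquad r\in\operatorname{supp}\psi,\qquad |B\,\partial_xr-k|\le\sqrt n .\tag{5}
$$

*Proof.* Write $\beta(\xi)=\int\check\beta(h)e^{-ih\cdot\xi}dh$. The multiplier sends $f$ to $\int\check\beta(h)e^{ih\cdot k}f(x-Bh/\lambda)\,dh$. It is uniformly bounded on $L^\infty$, so it preserves the error in (3).

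Let $b=\chi a(\cdot,z)$ and $\phi=r(\cdot,z)$. Cut $\phi$ off away from $\operatorname{supp}b$, so that it is tame on $\mathbb R^n$. The multiplier sends $be^{i\lambda\phi}$ to
$$
e^{i\lambda\phi(x)}\int\check\beta(h)\,e^{-ih\cdot(B\partial\phi(x)-k)}\,W(1/\lambda)\,dh,
$$
where
$$
W(\sigma)=b(x-\sigma Bh)\exp\Big(i\sigma B^2\int_0^1(1-t)\,\partial^2\phi(x-t\sigma Bh)[h,h]\,dt\Big).
$$
Expand $W$ at $\sigma=0$ to order $n-1$. The remainder is $O^*(\lambda^{-n}(1+|h|)^{3n})$, which contributes $O^*(\lambda^{m-n})$ to the kernel.

The Taylor coefficients are polynomials in $h$ with tame coefficients supported in $\operatorname{supp}b$, and $W(0)=b(x)$. Integration in $h$ turns each monomial into a derivative of $\beta$ evaluated at $B\partial\phi-k$. This gives the support condition (5), and $a_k=b\,\beta(B\partial\phi-k)+O^*(\lambda^{-1})$. ∎

## 4. One direction and two directions

We use long times to estimate a single direction, and short times to estimate the interaction of two directions.

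Put $\rho(T)=\sup_{r(x,z)\ge T}J(x,z)^{-1/2}$. Günther's comparison theorem gives $J\ge r^{n-1}$. If the curvature is at most $-\kappa_0^2<0$, it gives $J\ge(\kappa_0^{-1}\sinh\kappa_0r)^{n-1}$. So for $T\ge1$,
$$
\rho(T)\le T^{-m},\qquad\text{and}\qquad \rho(T)\le Ce^{-m\kappa_0T}\ \text{ in negative curvature}.\tag{6}
$$
Fix a nonnegative $\psi_0\in C_c^\infty((0,1))$ of integral $1$, and let $w_T=S_{\psi_0(\cdot-T)}u$.

**Lemma 2 (one direction).** *If $T\ge1$ and $\kappa(T+1)\le\log B$, then for all $k$,*
$$
\sup_\Omega|Q_kw_T|\le C\lambda^m\rho(T)+O^*(\lambda^{m-1}).
$$

*Proof.* Fix $x$. The points $z$ satisfying (5) have the form $\exp_x(t\omega)$, with $T\le t\le T+1$ and $\omega$ in a cap of diameter $O(1/B)$. By Rauch's comparison theorem, two unit-speed geodesics leaving $x$ at angle $\theta$ are at most $\theta e^{\kappa t}$ apart at time $t$. Since $e^{\kappa t}\le B$, these points $z$ lie in a set of bounded diameter.

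Such a set contains a bounded number of lifts of any $y\in M$. So the sum in Lemma 1 has $O(1)$ nonzero terms. The claim follows because $\|u\|_1=1$. ∎

Call $k,l\in\mathbb Z^n$ *transverse* if $|k-l|\ge3\sqrt n$ and $|k+l|\ge3\sqrt n$. The next lemma is the key step.

**Lemma 3 (two directions).** *If $k$ and $l$ are transverse, then*
$$
\int_\Omega|Q_ku|^2|Q_lu|^2\,dx=O^*(\lambda^{3m-1/2}).
$$

*Proof.* **Step 1: reproduce $u$ at a short distance.** Fix an integer $L\ge n/\varepsilon$. Choose $\psi_1\in C_c^\infty((1,2))$ with $\int\psi_1=1$ and $\int t^j\psi_1=0$ for $1\le j<L$. This is possible because the monomials are linearly independent on $(1,2)$.

Put $\psi(t)=B^3\psi_1(B^3t)$. Then $|\psi^{(j)}|\le C_{j,\varepsilon}B^{3j+3}$, so $\psi$ is tame. The choice of $L$ affects only the constants here, and not the exponents.

For $|\tau|\le1$ we have $\Psi(\tau)-1=O(B^{-3L})=O(\lambda^{-3n})$. For $\tau\ge\lambda$ we have $\Psi(\tau)=O(\lambda^{-3n})$ by rapid decay, since $\lambda/B^3\ge\lambda^{1/2}$. By (a) and (4),
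$$
\|Q_ju-Q_jS_\psi u\|_\infty=O^*(\lambda^{-1})\qquad\text{for all }j\in\mathbb Z^n .
$$
Lemma 1 now gives, on $\Omega$,
$$
Q_ju(x)=\lambda^m\int_{\tilde M}a_j(x,z)e^{i\lambda r(x,z)}u(\pi z)\,dz+O^*(\lambda^{-1}).\tag{7}
$$
The integral runs over a fixed compact set, on which $u\circ\pi$ has $L^1$ norm $O(1)$. In particular the main term is $O^*(\lambda^m)$.

By (4),
$$
|Q_ku|^2|Q_lu|^2=Q_ku\cdot Q_lu\cdot Q_{-k}u\cdot Q_{-l}u .
$$
Insert (7) in each factor, with $(k_1,k_2,k_3,k_4)=(k,l,-k,-l)$. We obtain
$$
\int_\Omega|Q_ku|^2|Q_lu|^2dx\le C\lambda^{4m}\sup_{z_1,\dots,z_4}\Big|\int b(x)e^{i\lambda\Phi(x)}dx\Big|+O^*(\lambda^{3m-1}),\tag{8}
$$
where $b=\prod_i a_{k_i}(\cdot,z_i)$, $r_i=r(\cdot,z_i)$ and $\Phi=r_1+r_2+r_3+r_4$.

**Step 2: the phase is strictly convex.** On $\operatorname{supp}b$, condition (5) and transversality give $r_i\le2B^{-3}$ and $|dr_1\pm dr_2|_g\ge c/B$. The Hessian comparison theorem gives $\nabla^2r_i\ge r_i^{-1}(g-dr_i^2)\ge0$. The largest eigenvalue of $dr_1^2+dr_2^2$ is $1+|\langle dr_1,dr_2\rangle_g|$. Hence
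$$
\nabla^2\Phi\ \ge\ \frac{B^3}{2}\big(2g-dr_1^2-dr_2^2\big)\ \ge\ \frac{B^3}{4}\min_\pm|dr_1\pm dr_2|_g^2\;g\ \ge\ cB\,g .
$$
Since $|d\Phi|_g\le4$, the coordinate Hessian $\partial^2\Phi$ differs from $\nabla^2\Phi$ by $O(1)$. So $\partial^2\Phi\ge2I$ on $\operatorname{supp}b$ for large $\lambda$.

**Step 3: stationary phase.** The amplitude $b$ is tame, and $\Phi$ is tame within distance $cB^{-3}$ of $\operatorname{supp}b$. After splitting $b$ into $O^*(1)$ tame pieces, we may assume that it is supported in a ball on which $\Phi$ is tame and $\partial^2\Phi\ge I$. Then
$$
\Big|\int be^{i\lambda\Phi}dx\Big|^2=\iint b(x+h)\overline{b(x)}\,e^{i\lambda|h|\Phi_h(x)}\,dx\,dh,
\qquad \Phi_h(x)=\frac{\Phi(x+h)-\Phi(x)}{|h|}.
$$
On the support of the integrand, $\Phi_h$ is tame in $x$, and its derivative in the direction $h/|h|$ is at least $1$. Integrating by parts $n+1$ times in that direction shows that the $x$-integral is $O^*((1+\lambda|h|)^{-n-1})$. Integrating in $h$ gives
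$$
\int be^{i\lambda\Phi}dx=O^*(\lambda^{-n/2}).
$$
Since $4m-n/2=3m-1/2$, the lemma follows from (8). ∎

## 5. Proof of (b) and (c)

Let $0<\eta\le\varepsilon/(2\kappa)$ be a small constant, to be fixed below. If $\delta>\eta$, then (b) and (c) follow from (a). Otherwise put $T=\eta/\delta\ge1$ and $w=w_T$. Then
$$
\kappa(T+1)\le2\kappa\eta\log\lambda\le\log B,
$$
so Lemma 2 applies. By (1), $\|u-w\|_2\le3\eta\|u\|_2$ for large $\lambda$.

Write
$$
\chi u=\sum_{|k|\le B^2}Q_ku+u_\infty .
$$
The remainder $u_\infty$ involves only frequencies $|\xi|\ge B\lambda/2$, and $\|\partial(\chi u)\|_2\le C\lambda\|u\|_2$. Hence $\|u_\infty\|_2\le CB^{-1}\|u\|_2$. All indices below have length at most $B^2$.

At a given $x\in\Omega$, choose $l$ maximizing $|Q_lu(x)|$. Only $O(1)$ indices $k$ are not transverse to $l$. Every other $k$ satisfies $|Q_ku(x)|\le|Q_ku(x)Q_lu(x)|^{1/2}$. Writing $Q_lu=Q_lw+Q_l(u-w)$, we obtain on $\Omega$
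$$
|\chi u|\le C\max_l|Q_lw|+U_2+U_4,\tag{9}
$$
where
$$
U_2=C\Big(\sum_l|Q_l(u-w)|^2\Big)^{1/2}+|u_\infty|,
\qquad
U_4=\sum_{k,l\ \mathrm{transverse}}|Q_ku\,Q_lu|^{1/2}.
$$
The last sum has $O^*(1)$ terms. So (4) and Lemma 3 give
$$
\|U_2\|_{L^2(\Omega)}\le C(\eta+B^{-1})\|u\|_2,
\qquad
\|U_4\|_{L^4(\Omega)}=O^*(\lambda^{3m/4-1/8}).
$$

Multiply (9) by $|u|$, integrate, and sum over the partition of unity. Estimate the three terms by Hölder's inequality, using respectively $\|u\|_1=1$, $\|u\|_2$, and
$$
\|u\|_{4/3}\le\|u\|_1^{1/2}\|u\|_2^{1/2}\le C\lambda^{m/4},
$$
where the last bound is (a). With Lemma 2, this gives
$$
\|u\|_2^2\le C\lambda^m\rho(T)+C_1(\eta+B^{-1})\|u\|_2^2+O^*(\lambda^{m-1/8}).
$$

Neither $C_1$ nor the power of $B$ hidden in $O^*$ depends on $\varepsilon$ or $\eta$. First fix $\varepsilon$ so small that the last term is $O(\lambda^{m-1/10})$. Then fix $\eta\le\varepsilon/(2\kappa)$ with $C_1\eta\le1/4$. For large $\lambda$ the middle term is absorbed into the left side, and
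$$
\|u\|_2^2\le C\lambda^m\big(\rho(\eta/\delta)+\lambda^{-1/10}\big).
$$
Finally, $\delta\ge1/\log\lambda$ gives $\lambda^{-1/10}\le e^{-1/(10\delta)}\le C\delta^m$. The two bounds in (6) now yield (b) and (c). This completes the proof of the theorem. ∎

## References

- **[B]** P. Bérard, *On the wave equation on a compact Riemannian manifold without conjugate points*, Math. Z. 155 (1977), 249–276.
- **[BG]** J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011), 1239–1295.
- **[BS]** M. D. Blair and C. D. Sogge, *Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions*, J. Differential Geom. 109 (2018), 189–221.
- **[GM]** P. Germain and S. L. Rydin Myerson, *Bounds for spectral projectors on tori*, Forum Math. Sigma 10 (2022), e24.
- **[HS1]** X. Huang and C. D. Sogge, *Curvature and sharp growth rates of log-quasimodes on compact manifolds*, Invent. Math. 239 (2025), 947–1008.
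- **[HS2]** X. Huang and C. D. Sogge, *Quasimode concentration on compact space forms*, arXiv:2404.13738.
- **[K]** B. Keeler, *A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points*, Ann. Inst. Fourier; arXiv:1905.05136.
- **[L]** S. Lee, *Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces*, J. Funct. Anal. 241 (2006), 56–98.
- **[S]** C. D. Sogge, *Hangzhou Lectures on Eigenfunctions of the Laplacian*, Ann. of Math. Studies 188, Princeton Univ. Press, 2014.
- **[SZ1]** C. D. Sogge and S. Zelditch, *Lower bounds on the Hausdorff measure of nodal sets*, Math. Res. Lett. 18 (2011), 25–37.
- **[SZ2]** C. D. Sogge and S. Zelditch, *On eigenfunction restriction estimates and $L^4$-bounds for compact surfaces with nonpositive curvature*, in *Advances in Analysis: The Legacy of Elias M. Stein*, Princeton Univ. Press, 2014, 447–461.
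- **[W]** J. A. Wolf, *Spaces of Constant Curvature*, 6th ed., AMS Chelsea, 2011.
- **[Z]** C. Zhang, *Sharp logarithmic improvements for spectral projections*, arXiv:2612.01971.
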